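\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Kan}{\mathsf{Kan}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Bpara}{\mathsf{Broken}_{\circlearrowleft}}
\newcommand{\Bcyc}{\mathsf{Broken}_{\mathrm{cyc}}}
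\newcommand{\Dpara}{\Delta_{\circlearrowleft}^{\mathrm{inj}}}
\newcommand{\Dcyc}{\Delta_{\mathrm{cyc}}^{\mathrm{inj}}}
\newcommand{\ob}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}

\title{Broken cycles and their labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's theorem that sheaves on the stack of broken
cycles, with values in any compactly generated $\infty$-category, are
semicyclic objects. (We also prove his paracyclic analogue.) The idea is that
the stalk at a cycle with $n$ breaks is corepresented by a sheaf of sets: the
sheaf of ways to label the breaks of a family by $\ZZ/n$. The proof uses no
stratifications, exit paths, or preorders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Waldhausen's s-dot construction has more symmetry than a simplicial object
records. For a stable $\infty$-category it is paracyclic, and in the
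$2$-periodic case it is cyclic~\cite{DK,LurieRot}. With Fukaya categories in
mind, Tanaka~\cite{Tanaka} found a geometric way to encode such structures. He
introduced a stack $\Bcyc$ of \emph{broken cycles}. These are oriented circles
carrying a forward flow with a finite, non-empty set of fixed points, whose
number may jump in families.

Let $\Dcyc$ be the category of injective maps in Connes's cyclic
category~\cite{Connes}. The main theorem of~\cite{Tanaka} is the following.

\begin{theorem}\label{thm:cyc}
For every compactly generated $\infty$-category $\cD$ there is an equivalence
\[
\Shv(\Bcyc;\cD)\simeq\Fun((\Dcyc)^{\op},\cD).
\]
\end{theorem}

It has a companion for the stack $\Bpara$ of \emph{broken paracycles}, in which
circles are replaced by their universal covers.

\begin{theorem}\label{thm:para}
For every compactly generated $\infty$-category $\cD$ there is an equivalence
\[
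\Shv(\Bpara;\cD)\simeq\Fun((\Dpara)^{\op},\cD).
\]
\end{theorem}

We give a direct proof of both theorems, assuming no result of~\cite{Tanaka}.
In each case the functor attached to a sheaf takes as its values the stalks of
that sheaf.

\subsection{Relation to earlier work}

The only earlier proof we know is Tanaka's, which follows his work with Lurie
on broken lines~\cite{LT}. It presents the stack as a colimit of spaces indexed
by preorders, and it checks this presentation using a category of amalgams. It
then stratifies these spaces conically, computes their exit path categories,
and applies Lurie's exit path theorem, extended to be natural in the space and
to allow general coefficients. Finally it computes a colimit of categories by
localizing a Grothendieck construction. Our proof needs none of these steps.

We do keep one geometric idea from~\cite{LT,Tanaka}: a family with enough
sections is classified by the flow times between them. Our markings are
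Tanaka's $I$-sections for a parasimplex $I$, and Theorem~\ref{thm:rep} is the
corresponding case of the representability theorem in~\cite[\S6]{Tanaka}. We
reprove it, building the universal family from a vector field. The use of bands
between sections to control the topology of a family also appears
in~\cite[\S3]{Tanaka}.

The categorical strategy is a known one. Recognizing a presheaf category by its
atomic generators is~\cite[Corollary~5.1.6.11]{HTT}, and Clausen and
{\O}rsnes Jansen~\cite{CJ} and Haine, Porta and Teyssier~\cite{HPT2} define
exit path categories in these terms. (The stack of broken lines appears
in~\cite[Example~2.2.15]{HPT2}, by appeal to~\cite{LT}.)
Lemma~\ref{lem:cone} is a version of the classical contraction principle for
conic sheaves~\cite[\S3.7]{KS}, and our charts are modeled on the \'etale
covers by Artin cones used in logarithmic geometry~\cite{Olsson,AW}. What we
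add is an explicit description of the atomic generators, with a direct
computation of the maps out of them.

\subsection{Proof outline}

For each $n\geq 1$, the labelings of the fixed points of a family form a sheaf
of sets $P_n$ on the stack (Section~\ref{sec:para}). Choosing a section between
each pair of consecutive labels exhibits $P_n$ as the quotient of a cone $V_n$
by the vector group $\RR^n$ (Section~\ref{sec:rep}). Every term
$V_n\times(\RR^n)^k$ of the resulting \v{C}ech nerve is again a cone. On each
of them, the sections of a sheaf $\cF$ pulled back from the stack agree with
its stalk at the vertex. Hence $\Map(P_n,\cF)$ is the stalk of $\cF$ at the
object with $n$ breaks, and the theorem follows formally
(Section~\ref{sec:sheaves}). We treat paracycles first, and divide by $\ZZ$ in
Section~\ref{sec:cyc}.

\subsection{Conventions and recollections}

We write $\Kan$ for the $\infty$-category of Kan complexes. Base spaces of
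families are arbitrary topological spaces.

\begin{convention}[Sheaves on a stack]\label{conv:sheaves}
Let $X$ be one of our two stacks and $\Pt(X)$ its category of families. For a
family $L\to S$, we write $L_U$ for its restriction to $U\subset S$ and $L_s$
for a fiber. A functor $\cF:\Pt(X)^{\op}\to\cD$ is a \emph{lax sheaf} if, for
every family $L\to S$, the presheaf
\[
\cF_L: U\mapsto\cF(L_U)
\]
is a sheaf on $S$. It is a \emph{sheaf} if moreover
$f^*\cF_{L'}\to\cF_L$ is an equivalence for every morphism $L\to L'$, where $f$
is the map of bases. Equivalently, as in~\cite{LT,Tanaka}, $\Shv(X;\cD)$ is the
limit of the $\infty$-categories $\Shv(S;\cD)$ over all $S\to X$, along
pullback functors.

In particular, the stalk of $\cF_L$ at $s$ is $\cF(L_s)$. Small colimits and
finite limits exist in $\Shv(X;\Kan)$ and are computed on each base, because
pullback preserves them.
\end{convention}

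Besides basic category theory, we use three general facts about $\Kan$-valued
sheaves.

\begin{enumerate}
\item[(S1)] On a subspace of $\RR^N$, every sheaf is hypercomplete and
equivalences are detected on stalks
\cite[Theorem~7.2.3.6, Corollaries~7.2.1.12 and~7.2.1.17]{HTT}.

\item[(S2)] For a topological space $Y$, pullback along $Y\times\RR\to Y$ is
fully faithful. Its essential image contains every hypercomplete sheaf whose
restriction to each line $\{y\}\times\RR$ is constant
\cite[Lemma~A.2.9 and Proposition~A.2.5]{HA}; see also~\cite{HPT1}.

\item[(S3)] A locally surjective map $A\to P$ of sheaves of sets on a site is
an effective epimorphism~\cite[\S6.2.3]{HTT}. That is, for every sheaf $\cF$,
\[
\Map(P,\cF)\simeq\varprojlim_{[k]\in\Delta}
\Map(\underbrace{A\times_P\cdots\times_PA}_{k+1},\cF).
\]
\end{enumerate}
We apply (S3), in a larger universe, to $\Pt(X)$ with the topology of open
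covers. The sheaves on this site are the lax sheaves.

\section{Broken paracycles}\label{sec:para}

\subsection{The paracyclic category}

\begin{defn}
The category $\Dpara$ has one object $\ob n$ for each $n\geq1$. A morphism
$\ob m\to\ob n$ is a strictly increasing function $f:\ZZ\to\ZZ$ with
$f(i+m)=f(i)+n$. The category $\Dcyc$ is obtained by identifying $f$ with
$f+n$.
\end{defn}

These are skeleta of the categories in~\cite{Tanaka}, where $\ob n$ is the
parasimplex $\ZZ\times[n-1]$.

\subsection{Families}

\begin{defn}
A \emph{broken paracycle} is a space $L$ with a continuous action of $\RR$ and
a commuting action of $\ZZ$, with generator $\tau$, subject to two conditions.
The set $L^\RR$ of $\RR$-fixed points is discrete and non-empty, and $L$ can be
identified with $(-\infty,\infty)$ so that $\tau x>x$ and $t\cdot x\geq x$ for
all $x\in L$ and $t\geq0$. We order $L$ by this identification.
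\end{defn}

The set $L^\RR$ is closed, discrete and $\ZZ$-invariant, so it is
order-isomorphic to $\ZZ$. If $x$ is not fixed, then $t\mapsto t\cdot x$ is
strictly increasing and its limits at $\pm\infty$ are fixed. Thus the interval
between two consecutive fixed points is a single free orbit.

\begin{defn}\label{def:family}
A \emph{family of broken paracycles} is a continuous map $\pi:L\to S$ with a
continuous fiberwise action of $\ZZ\times\RR$, such that:
\begin{enumerate}
\item[(F1)] Every fiber is a broken paracycle.
\item[(F2)] Locally on $S$, the space $L^\RR/\ZZ$ is a finite disjoint union of
closed subsets $K_\alpha$, each mapping to the base by a closed embedding.
\item[(F3)] Locally on $S$, there is a homeomorphism
$L\cong S\times(-\infty,\infty)$ over $S$ that is increasing on fibers and
carries $\tau$ to translation by $1$.
\end{enumerate}
A morphism of families is an equivariant pullback square. This defines
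$\Pt(\Bpara)$. We write $L^\circ=L\setminus L^\RR$.
\end{defn}

Given sections $\sigma,\sigma'$ over an open set $U$, the \emph{band} between
them is the set of $x\in L_U$ with $\sigma(\pi x)<x<\sigma'(\pi x)$.

\begin{lemma}\label{lem:basic}
Let $L\to S$ be a family and $s\in S$.
\begin{enumerate}
\item[(a)] Every point of $L^\circ$ lies on a local section of $L^\circ$.
\item[(b)] For a local section $\sigma$, the conditions $x<\sigma(\pi x)$ and
$x>\sigma(\pi x)$ are open. So bands are open, and a strict inequality between
two sections is an open condition on the base.
\item[(c)] Let $\sigma,\sigma'$ be sections near $s$ with
$\sigma(s)<\sigma'(s)$. An open set $W\subset L$ containing the interval
$[\sigma(s),\sigma'(s)]$ contains the band between $\sigma$ and $\sigma'$ over
some neighborhood of $s$.
\item[(d)] A $\ZZ$-invariant open subset of $L^\RR$ containing $L_s^\RR$
contains $L_U^\RR$ for some neighborhood $U$ of $s$.
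\end{enumerate}
\end{lemma}

\begin{proof}
Work in a trivialization (F3). Then $L^\RR$ is closed, so constant sections
give (a). Part (b) is clear, and (c) is the tube lemma. By (F2) the map
$L^\RR/\ZZ\to S$ is closed, which gives (d).
\end{proof}

\begin{remark}
Definition~\ref{def:family} is the one in~\cite[\S7]{Tanaka}. The definition
in~\cite[\S3]{Tanaka} replaces (F3) by three of its consequences: $L/\ZZ\to S$
is closed, the relation $\leq$ is closed in $L\times_SL$, and (a) holds. The
two definitions are equivalent, and we need not quote this fact.

Indeed, the second condition gives (b). For (c), shrink $S$ so that
$\sigma<\sigma'<\tau^N\sigma$ for some $N$, and let $K$ be the closed set of
$x\notin W$ with $\sigma(\pi x)\leq x\leq\sigma'(\pi x)$. The open bands between
$\tau^{-j}\sigma$ and $\tau^j\sigma$ cover $L$, and each meets only finitely
many $\ZZ$-translates of $K$. So $K$ has closed image in $L/\ZZ$, and hence in
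$S$. This image misses $s$, proving (c). The rest of this section and
Section~\ref{sec:rep} use (F3) only through Lemma~\ref{lem:basic}, and they
show that every family is locally pulled back from one satisfying (F3).
\end{remark}

\subsection{Labelings}

\begin{defn}
An \emph{$n$-labeling} of a family $L$ is a locally constant function
$\lambda:L^\RR\to\ZZ$ that is strictly increasing on each fiber and satisfies
$\lambda(\tau x)=\lambda(x)+n$. We let $P_n(L)$ be the set of $n$-labelings.
\end{defn}

A fiber need not use every label. Labelings pull back and glue, so $P_n$ is a
lax sheaf of sets. A morphism $f:\ob m\to\ob n$ induces $P_m\to P_n$ by
$\lambda\mapsto f\circ\lambda$.

\begin{prop}\label{prop:P}
Restriction identifies germs at $s$ of $n$-labelings of $L$ with $n$-labelings
of $L_s$. Consequently $P_n$ is a sheaf on $\Bpara$.
\end{prop}

\begin{proof}
The second claim follows from the first, since isomorphisms of sheaves of sets
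are detected on stalks. Two labelings agree on an invariant open subset of
$L^\RR$, so injectivity follows from Lemma~\ref{lem:basic}(d).

For surjectivity we shrink $S$ around $s$ freely. List the fixed points of
$L_s$ in increasing order as $(x_j)_{j\in\ZZ}$, with $\tau x_j=x_{j+m}$. By
Lemma~\ref{lem:basic}(a) and (b), there are sections $\rho_j$ of $L^\circ$ with
\[
x_{j-1}<\rho_j(s)<x_j,\qquad \rho_{j+m}=\tau\rho_j,\qquad \rho_j<\rho_{j+1}.
\]
Define $r:L^\RR\to L_s^\RR$ by sending the fixed points in the band between
$\rho_j$ and $\rho_{j+1}$ to $x_j$. This is a locally constant,
$\ZZ$-equivariant retraction, and it is weakly increasing on fibers.

The sets $K_\alpha$ of (F2) are open in $L^\RR/\ZZ$. By
Lemma~\ref{lem:basic}(d), we may therefore assume that $x$ and $r(x)$ always
lie over the same $K_\alpha$. If $x$ and $y$ are in one fiber and $r(x)=r(y)$,
then $y=\tau^kx$ for some $k$, because $K_\alpha\to S$ is injective.
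Equivariance of $r$ forces $k=0$. So $r$ is strictly increasing on fibers, and
any labeling $\lambda$ of $L_s$ extends to the labeling $\lambda\circ r$.
\end{proof}

\section{Representability of marked families}\label{sec:rep}

In this section we present $P_n$ as the quotient of a cone by a vector group.

\begin{notation}
Let $G_n=\RR^{\ZZ/n}$, and let
\[
V_n=\{q\in[0,\infty)^{\ZZ/n} : q_i=0\text{ for some }i\}.
\]
The group $G_n$ acts on $V_n$ by $(gq)_i=e^{g_i-g_{i+1}}q_i$.
\end{notation}

\begin{remark}\label{rem:ray}
Each open ray of $V_n$ is traced out by a path in $G_n$. Given $q$, choose
$a\in\ZZ$ with $q_a=0$, and set $g_i(t)=(a-i)\log t$ for $a<i\leq a+n$. Then
$g(t)q=tq$ for all $t>0$.
\end{remark}

\subsection{Markings}

Fix a family $L\to S$ with an $n$-labeling $\lambda$. For $i\in\ZZ$, let
$O_i(s)$ be the free orbit in $L_s$ that lies above the fixed points with label
$<i$ and below those with label $\geq i$. Every free orbit has this form. If
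$L_s$ does not use the label $i$, then $O_i(s)=O_{i+1}(s)$. Otherwise these are
the two orbits adjacent to the point labeled $i$.

\begin{defn}
A \emph{marking} of $(L,\lambda)$ is a sequence of continuous sections
$\sigma_i:S\to L$, for $i\in\ZZ$, with $\sigma_i(s)\in O_i(s)$ and
$\sigma_{i+n}=\tau\sigma_i$. We call $(L,\lambda,\sigma)$ a \emph{marked
family}. A continuous map $g:S\to G_n$ acts on markings by
$(g\sigma)_i=g_i\cdot\sigma_i$.
\end{defn}

For sections $\sigma,\sigma'$ of $L^\circ$, define
$d(\sigma,\sigma'):S\to[-\infty,\infty]$ as follows. Its value at $s$ is $t$ if
$\sigma'(s)=t\cdot\sigma(s)$. It is $+\infty$ or $-\infty$ if $\sigma'(s)$ lies
in a higher or lower orbit, respectively. For real $t$, the conditions $d>t$
and $d<t$ say that $\sigma'>t\cdot\sigma$ and $\sigma'<t\cdot\sigma$. So $d$ is
continuous, by Lemma~\ref{lem:basic}(b).

A marked family therefore has a continuous \emph{parameter}
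\[
q:S\to V_n,\qquad q_i=e^{-d(\sigma_i,\sigma_{i+1})}.
\]
Here $q_i(s)=0$ exactly when $L_s$ uses the label $i$. Replacing $\sigma$ by
$g\sigma$ replaces $q$ by $gq$.

\begin{lemma}\label{lem:torsor}
Markings of $(L,\lambda)$ exist locally on $S$. Any two markings differ by a
unique continuous map $g:S\to G_n$.
\end{lemma}

\begin{proof}
Near $s$, use Lemma~\ref{lem:basic}(a) to choose sections $\sigma_i$ of
$L^\circ$ with $\sigma_i(s)\in O_i(s)$ and $\sigma_{i+n}=\tau\sigma_i$. We need
every fixed point $x$ to satisfy
\[
\sigma_i(\pi x)<x\ \text{ for } i\leq\lambda(x),\qquad
x<\sigma_i(\pi x)\ \text{ for } i>\lambda(x).
\]
Since $\sigma_{i+n}>\sigma_i$, only the indices with $|i-\lambda(x)|\leq n$
matter. So this is an invariant open condition on $x$. It holds over $s$, and
hence near $s$ by Lemma~\ref{lem:basic}(d). For the second claim, two markings
$\sigma,\sigma'$ differ by $g_i=d(\sigma_i,\sigma_i')$.
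\end{proof}

\begin{lemma}\label{lem:rigid}
Two marked families over $S$ with the same parameter are isomorphic over $S$,
by a unique isomorphism preserving labelings and markings.
\end{lemma}

\begin{proof}
Such an isomorphism $\phi:L\to L'$ must send $t\cdot\sigma_i(s)$ to
$t\cdot\sigma_i'(s)$, and each fixed point to the fixed point with the same
label. Now $q(s)$ determines which labels are used, which of the orbits
$O_i(s)$ coincide, and the flow time between any two marked points in one
orbit. So these rules define an equivariant bijection $\phi$ that is increasing
on fibers.

Consider the bands between sections of the form $t\cdot\sigma_i$, over all open
subsets of $S$. These sections pass through every point of $L^\circ$, which is
dense in each fiber. By Lemma~\ref{lem:basic}(b) and (c), the bands form a
basis for the topology of $L$. The same holds for $L'$, and $\phi$ matches the
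two bases. Thus $\phi$ is a homeomorphism.
\end{proof}

\subsection{The universal family}

\begin{theorem}\label{thm:rep}
There is a marked family $E_n\to V_n$ whose parameter is the identity. For
every family $L$, pullback gives a bijection from $\hom(L,E_n)$ to the set of
pairs $(\lambda,\sigma)$ consisting of an $n$-labeling of $L$ and a marking.
\end{theorem}

\begin{proof}
For $a\in V_n$, let $v_a:\RR\to[0,\infty)$ be the function with $v_a(i)=1$ and
$v_a(i+\frac12)=a_i$ for $i\in\ZZ$, extended linearly in between. It is
$n$-periodic and Lipschitz, locally uniformly in $a$. So the equation
$\dot\theta=v_a(\theta)$ defines a continuous $\RR$-action on $V_n\times\RR$,
commuting with $\tau(a,\theta)=(a,\theta+n)$. The fixed locus is the union of
the closed sets $\{a_i=0\}\times\{i+\frac12\}$, so (F1)--(F3) hold.

Label the $i$th of these sets by $i$, and set $\sigma_i(a)=(a,i)$. This is a
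marking, and
\[
d(\sigma_i,\sigma_{i+1})=\int_i^{i+1}\frac{d\theta}{v_a(\theta)}
=\int_0^1\frac{du}{1-u+ua_i}.
\]
As a function of $a_i$, this integral is a decreasing homeomorphism
$[0,\infty)\to(0,\infty]$. So the parameter of our family is a homeomorphism
onto the open set $V'=\{q\in V_n:\text{all }q_i<1\}$.

Changing the marking by a constant $g\in G_n$ gives a marked family whose
parameter is a homeomorphism onto $gV'$. The sets $gV'$ cover $V_n$ by
Remark~\ref{rem:ray}. By Lemma~\ref{lem:rigid} these families glue to the
required $E_n$.

Finally, a morphism $L\to E_n$ inducing $(\lambda,\sigma)$ must cover the
parameter of $(L,\lambda,\sigma)$. By Lemma~\ref{lem:rigid} there is exactly
one such morphism.
\end{proof}

\begin{notation}
Let $h_n=\hom(-,E_n)$. The labeling of $E_n$ gives a map $h_n\to P_n$. Let
$B_n$ be the fiber of $E_n$ over $0$, and $\lambda_n\in P_n(B_n)$ its labeling.
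\end{notation}

We can now list all the geometry that the proof uses.

\begin{cor}\label{cor:input}
The following hold.
\begin{enumerate}
\item[(A1)] $\ob n\mapsto P_n$ is a functor to sheaves of sets on the stack.
\item[(A2)] $h_n\to P_n$ is a $G_n$-torsor. That is, it is locally surjective,
and for each family $L\to S$ the continuous maps $S\to G_n$ act on $h_n(L)$,
naturally in $L$ and simply transitively on each non-empty fiber of
$h_n(L)\to P_n(L)$.
\item[(A3)] For $q\in V_n$, the pullback of $E_n$ along
$(0,\infty)\to V_n$, $t\mapsto tq$, is a product family.
\item[(A4)] Every family is locally a pullback of some $E_n$, and every family
over a point is isomorphic to some $B_n$.
\item[(A5)] The map $\hom(\ob n,\ob m)\to P_m(B_n)$,
$f\mapsto f\circ\lambda_n$, is a bijection.
\end{enumerate}
\end{cor}

\begin{proof}
(A1) is Proposition~\ref{prop:P}, and (A2) combines Lemma~\ref{lem:torsor} with
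Theorem~\ref{thm:rep}.

For (A3), take the product of $(0,\infty)$ with the marked fiber over $q$, and
change its marking by the path $g(t)$ of Remark~\ref{rem:ray}. The result has
parameter $t\mapsto tq$, so Lemma~\ref{lem:rigid} applies.

For (A4), any fiber $L_s$ has a bijective $n$-labeling for some $n$. This
extends to a neighborhood of $s$ by Proposition~\ref{prop:P}, and near $s$ it
comes from a morphism to $E_n$ by (A2). That morphism sends $s$ to $0$, because
$L_s$ uses every label.

(A5) holds because $\lambda_n:B_n^\RR\to\ZZ$ is a bijection.
\end{proof}

\section{Sheaves on \texorpdfstring{$\Bpara$}{broken paracycles}}
\label{sec:sheaves}

Write $X=\Bpara$ and $\Lambda=\Dpara$. Nothing about $X$ and $\Lambda$ beyond
(A1)--(A5) is used in this section. Its main point is the following.

\begin{theorem}\label{thm:key}
For every $\cF\in\Shv(X;\Kan)$, evaluation at $\lambda_n$ is an equivalence
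\[
\Map(P_n,\cF)\xrightarrow{\ \sim\ }\cF(B_n).
\]
\end{theorem}

\subsection{Sheaves on cones}

\begin{lemma}\label{lem:cone}
Let $Q\subset\RR^N$ be a subset containing $0$ and stable under multiplication
by positive scalars. Let $\cG$ be a $\Kan$-valued sheaf on $Q$ whose
restriction to each open ray is constant. Then the map $\cG(Q)\to\cG_0$ to the
stalk at $0$ is an equivalence.
\end{lemma}

\begin{proof}
Write $Q\setminus\{0\}=Y\times(0,\infty)$, where $Y$ is the set of unit vectors
in $Q$. By (S1) and (S2), the restriction of $\cG$ to this product is pulled
back from a sheaf $\cG'$ on $Y$. By (S2) again,
$\cG'(Y)\to\cG(Y\times(0,r))$ is an equivalence for all $0<r\leq\infty$.

Let $Q_r=\{z\in Q:|z|<r\}$. We have shown that
$\cG(Q\setminus\{0\})\to\cG(Q_r\setminus\{0\})$ is an equivalence. The sheaf
condition for the cover $Q=Q_r\cup(Q\setminus\{0\})$ then shows that
$\cG(Q)\to\cG(Q_r)$ is an equivalence. Take the colimit as $r\to0$.
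\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

By (A2), the $k$th term of the \v{C}ech nerve of $h_n\to P_n$ is represented by
the family
\[
E_n\times G_n^k\to V_n\times G_n^k.
\]
So (S3) and the Yoneda lemma give
\[
\Map(P_n,\cF)\simeq\varprojlim_{[k]\in\Delta}\cF(E_n\times G_n^k).
\]

The base $V_n\times G_n^k$ is a cone in a Euclidean space. Over each open ray
the family is a product, by (A3), so the sheaf induced by $\cF$ is constant on
that ray. By Lemma~\ref{lem:cone}, restriction to the vertex is an equivalence
\begin{equation}\label{eq:vertex}
\cF(E_n\times G_n^k)\xrightarrow{\ \sim\ }\cF(B_n).
\end{equation}

The inclusion of the fiber over the vertex is the element $(e,\dots,e)$ of the
\v{C}ech nerve, where $e\in h_n(B_n)$ is the inclusion $B_n\to E_n$. These
elements are compatible with all faces and degeneracies, and they lie over
$\lambda_n$. So the maps~\eqref{eq:vertex} form an equivalence to the constant
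cosimplicial object $\cF(B_n)$, and their limit is evaluation at $\lambda_n$.
\qed

\subsection{Proof of Theorem~\ref{thm:para}}\label{sec:formal}

Suppose first that $\cD=\Kan$. By (A1) and Theorem~\ref{thm:key} there is a
functor
\[
\Psi:\Shv(X;\Kan)\to\Fun(\Lambda^{\op},\Kan),\qquad
\Psi(\cF)\ob n=\Map(P_n,\cF)\simeq\cF(B_n).
\]
It has a left adjoint $\Phi$, the colimit-preserving extension of
$\ob n\mapsto P_n$.

\emph{The unit is an equivalence.} The functor $\Psi$ preserves colimits,
because each $\cF\mapsto\cF(B_n)$ does (Convention~\ref{conv:sheaves}). So it
suffices to check the unit on representable presheaves. There it is the map
\[
\hom(\ob n,\ob m)\to\Map(P_n,P_m)\simeq P_m(B_n),
\]
which is a bijection by (A5).

\emph{The functor $\Psi$ is conservative.} Suppose $\Psi$ inverts a map of
sheaves. By (A4), that map is an equivalence on all stalks. By (S1), it is an
equivalence on each $V_n$. By (A4) again, it is an equivalence on the base of
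every family.

The triangle identity shows that $\Psi$ inverts the counit, so the counit is an
equivalence too. Thus $\Psi$ is an equivalence.

Now let $\cD$ be compactly generated, and let $\cD^\omega$ be its subcategory of
compact objects. Then $\cD\simeq\Fun^{\lex}((\cD^\omega)^{\op},\Kan)$, the
$\infty$-category of functors preserving finite
limits~\cite[Corollary~5.3.5.4]{HTT}. Limits in $\cD$ are computed objectwise
in this description, so
\[
\Shv(S;\cD)\simeq\Fun^{\lex}((\cD^\omega)^{\op},\Shv(S;\Kan))
\]
for every space $S$. For $\Kan$-valued sheaves, both $f^*$ and $f_*$ preserve
finite limits. Composing with them therefore gives the adjunction
$f^*\dashv f_*$ for $\cD$-valued sheaves. It follows that
$\cF:\Pt(X)^{\op}\to\cD$ is a sheaf if and only if $\Map(c,\cF(-))$ is a sheaf
for every $c\in\cD^\omega$. Hence
\begin{align*}
\Shv(X;\cD)
&\simeq\Fun^{\lex}((\cD^\omega)^{\op},\Shv(X;\Kan))\\
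&\simeq\Fun^{\lex}((\cD^\omega)^{\op},\Fun(\Lambda^{\op},\Kan))
\simeq\Fun(\Lambda^{\op},\cD).
\end{align*}
This equivalence sends $\cF$ to a functor with values $\cF(B_n)$. \qed

\section{The cyclic case}\label{sec:cyc}

It remains to establish (A1)--(A5) for $\Bcyc$ and $\Dcyc$.

\subsection{Broken cycles and their labelings}

\begin{defn}
A \emph{broken cycle} is an oriented circle with a continuous $\RR$-action that
moves points in the positive direction and has a finite, non-empty fixed set. A
\emph{family of broken cycles} is a locally trivial bundle $C\to S$ of oriented
circles with a continuous fiberwise $\RR$-action, such that each fiber is a
broken cycle and $C^\RR$ satisfies the condition imposed on $L^\RR/\ZZ$ in
(F2). Morphisms are $\RR$-equivariant pullback squares. This defines
$\Pt(\Bcyc)$.
\end{defn}

If $L$ is a family of broken paracycles, then $L/\ZZ$ is a family of broken
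cycles. Locally every family $C$ has this form: trivialize
$C_U\cong U\times S^1$, and lift the flow to $U\times(-\infty,\infty)$ by
homotopy lifting.

\begin{defn}
An \emph{$n$-labeling} of $C$ is a locally constant function $C^\RR\to\ZZ/n$
that on each fiber is the reduction modulo $n$ of an $n$-labeling of the
universal cover. We let $\bar P_n(C)$ be the set of these.
\end{defn}

The map $\ZZ/m\to\ZZ/n$ induced by $f:\ob m\to\ob n$ depends only on the class
of $f$ in $\Dcyc$. So $\ob n\mapsto\bar P_n$ is a functor from $\Dcyc$ to lax
sheaves. Put
\[
\bar E_n=E_n/\ZZ,\qquad \bar B_n=B_n/\ZZ,\qquad \bar h_n=\hom(-,\bar E_n).
\]
The reduced labeling of $\bar E_n$ gives a map $\bar h_n\to\bar P_n$.

\begin{lemma}\label{lem:quot}
Let $L\to S$ be a family of broken paracycles and $C=L/\ZZ$. Let $\ZZ$ act on
$(P_n)_L$ and $(h_n)_L$ by precomposition with $\tau$. Then, as sheaves of sets
on $S$,
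\[
(\bar P_n)_C\cong(P_n)_L/\ZZ,\qquad(\bar h_n)_C\cong(h_n)_L/\ZZ.
\]
Moreover, the stalk of $(\bar P_n)_C$ at $s$ is $\bar P_n(C_s)$.
\end{lemma}

\begin{proof}
The generator acts on labelings by $\lambda\mapsto\lambda+n$. A labeling
$\lambda$ of $L_s$ sends the fixed points in $[x,\tau x)$ into
$[\lambda(x),\lambda(x)+n)$, for any fixed point $x$. So it is determined by
its reduction modulo $n$ and the single value $\lambda(x)$. This gives
$P_n(L_s)/\ZZ\cong\bar P_n(C_s)$. By Proposition~\ref{prop:P}, the composite
\[
((P_n)_L)_s/\ZZ\to((\bar P_n)_C)_s\to\bar P_n(C_s)
\]
is therefore bijective. The second map is injective by
Lemma~\ref{lem:basic}(d), applied to the locus where two labelings agree. So
both maps are bijective.

Now take a morphism $C_U\to\bar E_n$. After shrinking $U$, we may assume that
$L_U\cong U\times(-\infty,\infty)$, and that the composite $L_U\to\bar E_n$
lifts along $U\times\{0\}$ through the covering $E_n\to\bar E_n$. By homotopy
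lifting it then lifts on all of $L_U$. The lift commutes with the flow by
uniqueness of path lifting. It commutes with $\tau$ because the original
morphism is an orientation-preserving homeomorphism on each fiber. Being a map
of principal $\ZZ$-bundles over a pullback square, it is a morphism of
families. Any two lifts differ by a locally constant power of $\tau$. This
proves the claim for $\bar h_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyc}}

We check (A1)--(A5) for $\bar P_n$, $\bar E_n$ and $\bar B_n$. Property (A1)
follows from the description of stalks in Lemma~\ref{lem:quot}. Properties (A3)
and (A4) pass to quotients by $\ZZ$. Property (A5) holds because
\[
\bar P_m(\bar B_n)=P_m(B_n)/\ZZ=\hom_{\Dpara}(\ob n,\ob m)/\ZZ
=\hom_{\Dcyc}(\ob n,\ob m).
\]

For (A2), the $G_n$-action on $h_n$ is given by a morphism of families
$E_n\times G_n\to E_n$, by the Yoneda lemma. This descends to $\bar E_n$ and
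defines an action on $\bar h_n$. Being a torsor is a local condition, so we may
test it on $C=L/\ZZ$. By naturality, the $G_n$-action on $(h_n)_L$ commutes
with the $\ZZ$-action. Since $\ZZ$ acts freely on $(P_n)_L$, the quotient
\[
(h_n)_L/\ZZ\to(P_n)_L/\ZZ
\]
is again a $G_n$-torsor. By Lemma~\ref{lem:quot} this map is
$(\bar h_n)_C\to(\bar P_n)_C$, which proves (A2).

Section~\ref{sec:sheaves} now applies as written, with $X=\Bcyc$ and
$\Lambda=\Dcyc$. \qed

\end{document}
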